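\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,longtable}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{ntt}[equation]{}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ind}{ind}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Z}{\mathbb{Z}}
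\newcommand{\U}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\HH}{\widehat{\mathrm H}}
\newcommand{\Sy}{\mathfrak{S}}

\title[Ordinary Chow motives for groups of outer type]
{$J$-invariant and ordinary Chow motives for groups of outer type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every absolutely simple group of outer type and every prime $p$ we give closed formulae, in terms of $J$-invariants, for the complete decomposition of the ordinary Chow motive modulo $p$ of each generically quasi-split twisted flag variety. The Poincar\'e polynomials of the ordinary and of the normed upper motive differ by one explicit cyclotomic factor. For arbitrary semisimple groups we compute the decomposition from Hopf algebras refining the $J$-invariant, and we show that the cyclotomic pattern fails there at every prime.
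\end{abstract}

\maketitle

\section{Introduction}

This article is about the ordinary Chow motive, with coefficients in $\mathbb F_p$, of the variety $X$ of Borel subgroups of a semisimple group $G$ over a field $F$. More generally, we treat all generically quasi-split twisted flag varieties $Y$, that is, those for which $G_{F(Y)}$ is quasi-split.

For groups of inner type the answer is due to Petrov, Semenov and Zainoulline \cite{PSZ08}, following Vishik's work on quadratic forms \cite{Vi05}. Every indecomposable summand of $M(X)$ is a Tate twist of the upper motive $\U$, whose Poincar\'e polynomial is
\begin{equation}\label{Jpol}
\prod_{i=1}^r\frac{t^{d_ip^{j_i}}-1}{t^{d_i}-1}.
\end{equation}
The degrees $d_i$ depend only on the Dynkin type and on $p$, and $(j_1,\ldots,j_r)$ is the $J$-invariant.

In general, let $K/F$ be the minimal extension over which $G$ is of inner type, and let $\Gamma$ be its Galois group. Suppose that $\Gamma$ is a $p$-group. Geldhauser and Zhykhovich \cite[Theorem~8.21]{GZ22}, extending a result of Fino on Hermitian forms \cite{Fi19}, proved the same statement for \emph{normed} (also called conormed) motives. These are built from Chow groups modulo norms from the subfields of $K$ other than $F$. Passing to normed motives discards whole summands of $M(X)$, and also a part of $\U$ itself. It is pointed out in \cite{GZ22} that the patterns of the inner case break down for ordinary motives.

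The possible summands of the ordinary motive were described qualitatively by Karpenko \cite{Ka10} when $\Gamma$ is a $p$-group, and by De~Clercq, Karpenko and Qu\'eguiner-Mathieu \cite{DKQ24} when $p\nmid|\Gamma|$. Explicit results are available for sufficiently generic quadratic forms \cite{Ka12a}, for Hermitian forms \cite{Ka12c}, and for some Weil transfers and involution varieties \cite{Ka12b}, \cite{KZ26}. The ordinary upper motives for ${}^2\E_6$ modulo $2$ and for ${}^3\D_4$ modulo $3$ are treated in \cite[Proposition~8.1]{GZ22}; see also \cite{GHZ26}. Other quotients of Chow groups are used in \cite{LSZ26} to locate the twists of upper motives.

We compute the ordinary motive, with no restriction on $\Gamma$, on $p$, or on the base field. For a $p$-subgroup $H\subset\Gamma$ let $\Pi_H$ be the polynomial~\eqref{Jpol} formed with the normed $J$-invariant of $G$ over $K^H$. Thus $\Pi_1$ comes from the classical $J$-invariant of $G_K$. Let $S$ be a Sylow $p$-subgroup of $\Gamma$. Our main result (Theorem~\ref{main}) says that for every absolutely simple group the ordinary upper motive has Poincar\'e polynomial
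\begin{equation}\label{mainformula}
P(\U)=\Pi_S\cdot\theta_a,\qquad\text{where}\quad
\theta_a=\frac{t^a-1}{t^a+1}\cdot\frac{t+1}{t-1}
\end{equation}
and $a$ is the positive integer given in Table~\ref{taba}. In particular, the rank of $\U$ is $a$ times a power of $p$. For a unitary involution $a$ is read off from the index of the algebra, and for an orthogonal involution from the $J$-invariant of a quadratic form.

The theorem also lists all other summands and all multiplicities (Table~\ref{tabdec}). For example, if $[K:F]=p$, then the complete decomposition is
$$
M(Y)\simeq\frac{P_p}{\Pi_\Gamma}\cdot\U\ \oplus\
\frac{P_1-\theta_aP_p}{p\,\Pi_1}\cdot\cores_{K/F}\U(X_K).
$$
Here $P_1$ and $P_p$ are the ordinary and the normed Poincar\'e polynomials of $Y$, and $(\sum n_it^i)\cdot M$ stands for $\bigoplus M(i)^{\oplus n_i}$. The table includes the type ${}^6\D_4$, for which the normed Chow rings vanish, and the primes not dividing $[K:F]$.

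One would like to have such a formula for all semisimple groups. This is impossible. For every $p$ there is a semisimple group with $[K:F]=p$ for which $P(\U)$ is not a product of cyclotomic polynomials, and for odd $p$ the Dynkin type and the polynomials $\Pi_H$ do not even determine $P(\U)$ (Examples~\ref{exodd} and~\ref{extwo}). What remains true in general is that the whole decomposition can be computed from the Hopf algebras whose Poincar\'e polynomials are the $\Pi_H$ (Theorem~\ref{general}).

The proofs use Karpenko's upper motives, Brou\'e's description of $p$-permutation modules \cite{Br85}, and the Hopf-theoretic approach of Petrov and Semenov \cite{PS21}, together with results of Ananyevskiy and Geldhauser \cite{AG24} on quasi-split groups. These reduce the problem to the Galois module structure of the ring of $K$-rational cycles on $X$. Its computation in Section~\ref{secgal} is the main step.

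\section{Preliminaries on permutation modules}

Throughout, $k=\mathbb F_p$ and $[n]=(t^n-1)/(t-1)$. For a graded vector space $N$ we put $P(N)=\sum\dim N^i\,t^i$, and $N^+$ is the part of positive degree. The $n$-th cyclotomic polynomial is $\Phi_n$.

\begin{ntt}[Brauer quotients]\label{brauer}
Let $\Gamma$ be a finite group. A \emph{$p$-permutation module} is a direct summand of a finite-dimensional permutation $k\Gamma$-module. Its restriction to a $p$-subgroup $H$ is a permutation module. Put $W_H=N_\Gamma(H)/H$. The \emph{Brauer quotient} of a module $N$ is the $kW_H$-module
$$\beta_H(N)=N^H\Big/\sum_{H'\subsetneq H}\Tr_{H'}^H N^{H'}.$$
We use the following standard facts; see \cite{Br85}, in particular Theorem~3.2 there.
\begin{itemize}
\item[(i)] If $H$ permutes a basis of $N$, the fixed basis vectors give a basis of $\beta_H(N)$. Hence on $p$-permutation modules $\beta_H$ commutes with tensor products, and every linear map $\beta_H(N)\to\beta_H(N')$ comes from an $H$-map $N\to N'$.
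\item[(ii)] For an $H$-map $\varphi$ between $k\Gamma$-modules, $\beta_H(\Tr_H^\Gamma\varphi)=\Tr_1^{W_H}\beta_H(\varphi)$.
\item[(iii)] An indecomposable $p$-permutation module $V$ has a \emph{vertex}, unique up to conjugacy: a $p$-subgroup $H$ maximal with $\beta_H(V)\ne0$. The map $V\mapsto\beta_H(V)$ is a bijection from the isomorphism classes of such modules with vertex $H$ to those of indecomposable projective $kW_H$-modules.
\item[(iv)] Projective $kW_H$-modules are injective, and their tensor products with arbitrary modules are projective. A $W_H$-map with projective source or target is the trace of a linear map.
\end{itemize}
We write $m(Q,N)$ for the multiplicity of an indecomposable module $Q$ as a direct summand of $N$.
\end{ntt}

\begin{ntt}[Tate cohomology]
Let $p=2$ and let $\sigma$ be an involution of a graded vector space $N$. Put $\HH(N)=\ker(1+\sigma)/\operatorname{im}(1+\sigma)$. Then $N$ is the direct sum of a free $k\langle\sigma\rangle$-module and a trivial module isomorphic to $\HH(N)$.

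Suppose that $N$ is a commutative ring, $\sigma$ is a ring automorphism, and $b\in N^d$ is an invariant non-zero-divisor. The long exact cohomology sequence gives an exact sequence of graded $\HH(N)$-modules
\begin{equation}\label{les}
0\to\HH(N)/b\,\HH(N)\to\HH(N/bN)\to\Ann_{\HH(N)}(b)\to0,
\end{equation}
in which the last map lowers degrees by $d$.
\end{ntt}

\section{Preliminaries on twisted flag varieties and their motives}

We keep the notation $G$, $X$, $K$, $\Gamma$, $S$ of the introduction. Motives have coefficients in $k$ and are covariant, as in \cite[\S64]{EKM}, and $\Ch=\CH\otimes k$. For a motive $M$ put $A(M)=\Ch^*(M_{F_{\rm sep}})$ and $P(M)=P(A(M))$. A morphism $f\colon M\to M'$ induces $f^*\colon A(M')\to A(M)$.

For a twisted flag $G$-variety $Y$ the ring $A(Y)$ has the basis of Schubert classes, which $\Gamma$ permutes through the $*$-action. When $G$ is absolutely simple, we denote by $P_l=P_l(Y)$ the polynomial counting, by codimension, the Schubert classes fixed by an element of $\Gamma$ of order $l\in\{1,2,3\}$. These polynomials are explicit products of cyclotomic polynomials; see \cite[Chapter~14]{Car} and \cite[Proposition~6.1]{GZ22}. We need two cases:
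\begin{align}
{}^2\A_{2m-1}\colon\quad P_2(X)&=\prod_{i=1}^m\frac{(1+t^{2i-1})(1-t^{2i})}{1-t^2},\label{solA}\\
{}^2\E_6\colon\quad P_2(X)&=[2][6][8][12]\,\frac{(1+t^5)(1+t^9)}{(1+t)^2}.\label{solE}
\end{align}

The functor $A$ is an anti-equivalence between direct summands of motives of \'etale algebras split by $K$ and $p$-permutation $k\Gamma$-modules \cite[\S7]{CM06}. Let $\underline V$ be the Artin motive corresponding to $V$. Let $\cC$ be the category of direct summands of finite sums of motives $M(Z)\otimes\underline V(i)$, where $Z$ is a product of twisted flag $G$-varieties. It has the following known properties.

\begin{ntt}\label{nil}
An endomorphism $f$ in $\cC$ with $f^*=0$ is nilpotent, and the Krull--Schmidt theorem holds in $\cC$ \cite[\S2]{Ka10}. Since $k$ is finite, some power of any endomorphism $f$ is a projector, and $f$ is invertible if $f^*$ is (cf.\ \cite[\S2]{Ka13}).
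\end{ntt}

\begin{ntt}\label{qs}
The motive of a quasi-split flag variety is a sum of Tate twists of motives of subfields of its minimal splitting field \cite[Lemma~29]{CM06}. The Galois group of $K(X)/F(X)$ is again $\Gamma$. Hence for $M,M'\in\cC$ the morphisms $M'_{F(X)}\to M_{F(X)}$ correspond bijectively to the graded $\Gamma$-maps $A(M)\to A(M')$.
\end{ntt}

Let $\varepsilon\colon M(X)\to M(\Spec F)$ be the structure morphism. We say that $M\in\cC$ is \emph{of Borel type} if $\varepsilon\otimes1\colon M(X)\otimes M\to M$ has a section. This property passes to summands, to tensor products with objects of $\cC$, and to field extensions. If $Y$ is generically quasi-split, then $M(Y)$ is of Borel type. Indeed, a rational map $Y\dashrightarrow X$ gives a correspondence $\alpha\colon M(Y)\to M(X)$ of multiplicity one, and the composite of $\alpha\otimes1$ with the diagonal of $Y$ is a section.

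\section{Background on normed Chow rings and the $J$-invariant}\label{secJ}

Fix a $p$-subgroup $H\subset\Gamma$ and put $L=K^H$. For a smooth $L$-variety $Z$ let $h(Z)$ be the quotient of $\Ch(Z)$ by the norms from all fields $L'$ with $L\subsetneq L'\subset K$. This is the normed Chow ring of \cite{GZ22}; for $H=1$ it is $\Ch(Z)$.

For $M\in\cC$ put $A_H(M)=\beta_H(A(M))$. Let $R_H^i(M)\subset A_H^i(M)$ consist of the classes of the elements $g^*(1)$, where $g$ runs over the morphisms $M_L\to M(X_L)(i)$. It is a $W_H$-submodule, additive and functorial in $M$.

For a variety $Z$ we call the image of $\Ch(Z_L)\to A_H(Z)$ the subring of \emph{rational} classes. By definition, $R_H(Y)$ is the push-forward to $Y$ of the rational subring of $A_H(X\times Y)$. If $Y$ is generically quasi-split, every morphism from $M(Y_L)$ to a Tate motive factors through a twist of $\varepsilon$, so $R_H(Y)$ is the rational subring of $A_H(Y)$. Put
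$$R_H=R_H(X),\qquad C_H=A_H(X)/R_H^+A_H(X),\qquad\Pi_H=P(C_H),$$
and write $\bar x$ for the image in $C_H$ of $x\in A_H(X)$.

For $H=1$ the next proposition is essentially contained in \cite{PS21}. The Hopf algebra $h(G_0)$ in its proof is due to \cite{AG24}, and the freeness in (b) is \cite[Lemma~7.4]{GZ22}. We include a proof of the form we need.

\begin{prop}\label{hopf}
{\rm(a)} The ring $C_H$ is a graded Hopf algebra. For every product $Z$ of twisted flag $G$-varieties it coacts by a ring homomorphism $\rho\colon A_H(Z)\to C_H\otimes A_H(Z)$. For $x\in A_H^1(X)$ one has $\rho(x)=\bar x\otimes1+1\otimes x$.

{\rm(b)} Any homogeneous lift of a basis of $C_H$ is a basis of $A_H(X)$ over $R_H$. Moreover, $R_H=\{x\mid\rho(x)=1\otimes x\}$.

{\rm(c)} Let $\lambda$ be a non-zero linear form on $C_H$ vanishing below the top degree. For every twisted flag $G$-variety $Y$, the module $R_H(Y)$ is the image of the operator $\Lambda_H=(\lambda\otimes1)\rho$ on $A_H(Y)$.
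\end{prop}

\begin{proof}
We may assume $F=L$. Let $G_0$ be the adjoint quasi-split inner form of $G$, with a Borel subgroup $B_0=T_0\ltimes U_0$. Let $E$ be a $G_0$-torsor defining $G$, so that $X=E/B_0$ and $Z=E\times^{G_0}Z_0$ with $Z_0$ quasi-split. The functor $h$ vanishes on varieties defined over a field $F'$ with $F\subsetneq F'\subset K$. So \ref{qs} gives $h(Z_0)=A_H(Z)$ and $h(Z'\times Z_0)=h(Z')\otimes h(Z_0)$ for every smooth $Z'$.

The simple roots form a basis of the characters of $T_0$. Hence $T_0$ is a product of tori $R_{F'/F}\mathbb G_m$ with $F'\subset K$. A torsor under such a torus is open in the associated vector bundle with fibre $F'$. Let $z$ be a point of the complement outside the zero section. Then $F'\otimes F(z)$ has a non-zero non-invertible element, so $K\otimes F(z)$ is not a field. Thus $F(z)$ contains a non-trivial subextension of $K/F$, and the class of $z$ is a norm. The group $U_0$ has a filtration with vector groups as quotients. Localization and homotopy invariance now give
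\begin{equation}\label{charseq}
h(Z'\times E)=h(Z'\times X)/(c_1,\ldots,c_s),
\end{equation}
where the $c_j\in h(X)$ are the top Chern classes of these vector bundles. For $H=1$ they are the simple roots.

Applying this to the trivial torsor, we get $h(Z'\times G_0)=h(Z')\otimes D$, where $D=h(G_0)$. So $D$ is a graded Hopf algebra, and the action on $Z_0$ gives a coaction $\rho\colon A_H(Z)\to D\otimes A_H(Z)$. Let $\pi\colon A_H(X)\to D$ be the pull-back along $G_0\to G_0/B_0$. It is surjective, its kernel is generated by the rational classes $c_j$, and the coproduct satisfies $\Delta\pi=(1\otimes\pi)\rho$. Restriction to the base point shows that for $u\in A_H^d(X)$ the component of $\rho(u)$ in $D^d\otimes A_H^0(X)$ is $\pi(u)\otimes1$.

Over $F(E)$ the projection $E\times Z_0\to Z$ becomes the action of $G_0$ on $Z_0$. Since $h(X)\to h(E)$ is surjective, every rational class $r\in A_H(Z)$ satisfies
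\begin{equation}\label{ratcoact}
\rho(r)\in1\otimes r+\pi(R_H^+)\otimes A_H(Z).
\end{equation}
For $Z=X$ this shows that $\pi(R_H^+)$ generates a bi-ideal of $D$. The quotient is $C_H$, which proves (a). From now on $\rho$ takes values in $C_H\otimes A_H(Z)$. By \eqref{ratcoact} it is linear over the rational subring.

Let $u_1=1,u_2,\ldots$ be homogeneous lifts of a basis of $C_H$. They generate $A_H(X)$ over $R_H$. Let $x=\sum r_iu_i$ with $r_i\in R_H$ not all zero, and let $d$ be the largest degree of a $u_i$ with $r_i\ne0$. The component of $\rho(x)$ in $C_H^d\otimes A_H(X)$ is $\sum_{\deg u_i=d}\bar u_i\otimes r_i\ne0$. Hence $x\ne0$, and $\rho(x)=1\otimes x$ only if $d=0$. This proves (b).

By Borel's theorem \cite[Theorem~7.11]{MM65} there is an isomorphism of graded algebras
\begin{equation}\label{borel}
C_H\simeq k[v_1,\ldots,v_r]/(v_1^{p^{j_1}},\ldots,v_r^{p^{j_r}}).
\end{equation}
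In particular, the top degree part of $C_H$ is one-dimensional. Let $\widetilde R$ be the rational subring of $A_H(X\times Y)$. The map $h(X\times Y)\to h(Y_{F(X)})=A_H(Y)$ is surjective, so for every $b\in A_H(Y)$ some element of $\widetilde R$ is congruent to $1\otimes b$ modulo $A_H^+(X)\otimes A_H(Y)$. Therefore the $u_i\otimes1$ generate $A_H(X\times Y)$ over $\widetilde R$. The operator $\Lambda_H$ is $\widetilde R$-linear. It sends the $u_i\otimes 1$ of top degree to a non-zero constant and the others to zero. Thus its image on $X\times Y$ is $\widetilde R$. The push-forward $A_H(X\times Y)\to A_H(Y)$ is surjective and commutes with $\rho$ by base change, and (c) follows.
\end{proof}

By \eqref{borel} the polynomial $\Pi_H$ has the form \eqref{Jpol}, and by (b) it equals $P(A_H(X))/P(R_H)$. So it is the Poincar\'e polynomial of the normed upper motive of $X_L$ \cite[Proposition~7.7]{GZ22}, in agreement with the introduction. Its parameters are listed in \cite[Tables~1 and~5]{GZ22}.

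\section{Ordinary motives of generically quasi-split varieties}

For a $p$-permutation module $V$ put $X_V=M(X)\otimes\underline V$. Then $A^0(X_V)=V$. If $V$ is indecomposable, exactly one summand in a complete decomposition of $X_V$ has $A^0\ne0$. We call it $\U_V$. These motives are A-upper motives in the sense of \cite{DKQ24}, and $\U_k=\U$. Since $A^0(\U_V)=V$, the motives $\U_V(i)$ are pairwise non-isomorphic.

\begin{lem}\label{lift}
Let $M,M'\in\cC$ and let $\varphi\colon A(M)\to A(M')$ be a graded $\Gamma$-map. There is a morphism $f\colon M(X)\otimes M'\to M$ with $f^*\equiv1\otimes\varphi$ modulo $A^+(X)\otimes A(M')$.
\end{lem}

\begin{proof}
Restriction to the generic point of $X$ gives a map
$$\Hom(M(X)\otimes M',M)\to\Hom(M'_{F(X)},M_{F(X)}).$$
For twists of motives of varieties it is the restriction of cycles to a generic fibre, so it is surjective. Surjectivity passes to summands. Now apply \ref{qs}.
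\end{proof}

\begin{lem}\label{exhaust}
A motive of Borel type is a direct sum of motives $\U_V(i)$.
\end{lem}

\begin{proof}
Let $M$ be indecomposable of Borel type and put $T=\bigoplus_j\underline{A^j(M)}(j)$. We first show that $M(X)\otimes T\simeq M(X)\otimes M$ (compare \cite{VZ08}). Lift the identification $A(M)=A(T)$ by Lemma~\ref{lift}. Using the diagonal of $X$ we obtain a morphism $M(X)\otimes T\to M(X)\otimes M$. Its realization is $A(X)$-linear and bijective modulo $A^+(X)$, hence bijective. There is such a morphism in the opposite direction as well, and both composites are invertible by~\ref{nil}.

Let $i$ be the lowest degree of $A(M)$. By the Krull--Schmidt theorem $M$ is a summand of some $X_V(j)$ with $V$ indecomposable and $j\ge i$. As $A^i(M)\ne0$, we get $j=i$ and $M\simeq\U_V(i)$.
\end{proof}

Over $L=K^H$ an Artin motive $\underline V$ is the sum of $\dim\beta_H(V)$ copies of $M(\Spec L)$ and of motives of larger subfields of $K$. The functor $A_H$ kills the latter, also after tensoring with any $M\in\cC$. This has two consequences. First,
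\begin{equation}\label{Rtensor}
R_H(M\otimes\underline V)=R_H(M)\otimes\beta_H(V).
\end{equation}
Second, the maps $\beta_H(V)\to A^i_H(M)$ induced by morphisms $M_L\to X_V(i)_L$ are exactly the linear maps with image in $R_H^i(M)$.

\begin{lem}\label{mult}
Let $M\in\cC$ and let $V$ be indecomposable with vertex $H$. The multiplicity of $\U_V(i)$ in $M$ is $m(\beta_H(V),R_H^i(M))$.
\end{lem}

\begin{proof}
Put $Q=\beta_H(V)$. We have $R_H^0(\U_V)=Q$ by \eqref{Rtensor}. So if $\U_V(i)^{\oplus n}$ is a summand of $M$, then $Q^{\oplus n}$ is a summand of $R_H^i(M)$.

Conversely, let $\iota\colon Q^{\oplus n}\to R_H^i(M)$ be an injective $W_H$-map. As $Q$ is injective, there is a $W_H$-map $\kappa\colon A_H^i(M)\to Q^{\oplus n}$ with $\kappa\iota=1$. By \ref{brauer}(iv) we can write $\iota=\Tr_1^{W_H}\iota_0$ and $\kappa=\Tr_1^{W_H}\kappa_0$, where $\iota_0$ has image in $R_H^i(M)$.

Lift $\iota_0$ to a morphism $g_0\colon M_L\to X_V(i)_L^{\oplus n}$. Its norm $g\colon M\to X_V(i)^{\oplus n}$ has realization $\Tr_H^\Gamma g_0^*$, so it induces $\iota$ by \ref{brauer}(ii). Lift $\kappa_0$ to an $H$-map $A^i(M)\to V^{\oplus n}$ and take its trace. Lemma~\ref{lift} then gives $f\colon X_V(i)^{\oplus n}\to M$ inducing $\kappa$.

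The component of $gf$ on $\U_V(i)^{\oplus n}$ induces the identity of $A_H^i=Q^{\oplus n}$. Some power of it is a projector. The kernel of this projector is a sum of copies of $\U_V(i)$ and has $A^i_H=0$, so it is zero. Thus the identity of $\U_V(i)^{\oplus n}$ factors through $M$.
\end{proof}

We can now express the decomposition through the Hopf algebras $C_H$. Below $V$ and $N$ run over the finitely many indecomposable $p$-permutation $k\Gamma$-modules.

\begin{thm}\label{general}
Let $G$ be any semisimple group and $p$ any prime.

{\rm(a)} Let $Y$ be a twisted flag $G$-variety and let $H$ be a vertex of $V$. The multiplicity of $\U_V(i)$ in $M(Y)$ is the multiplicity of $\beta_H(V)$ in the degree $i$ part of $R_H(Y)=\Lambda_H(A_H(Y))$. If $Y$ is generically quasi-split, $M(Y)$ has no other summands.

{\rm(b)} If $M$ is of Borel type, then $P(A_H(M))=\Pi_H\cdot P(R_H(M))$ for every $p$-subgroup $H$. If $H$ is a vertex of $V$, then $P(A_H(\U_V))=\dim\beta_H(V)\cdot\Pi_H$. In particular, $P(\U_V)=\dim V\cdot\Pi_1$ for projective $V$.

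{\rm(c)} The polynomials $P(\U_V)$ are the unique solution of the linear system
$$\sum_Vm_{N,V}\,P(\U_V)=\dim N\cdot P(X),$$
where $m_{N,V}=\sum_i m\bigl(\beta_H(V),R_H^i\otimes\beta_H(N)\bigr)t^i$ and $H$ is a vertex of $V$.
\end{thm}

\begin{proof}
Part (a) follows from Lemmas~\ref{exhaust} and~\ref{mult} and Proposition~\ref{hopf}(c).

For the first identity of (b) we may pass to $K^H$ and assume $\Gamma=H$. For $V\ne k$ we then have $\beta_H(V)=0$, hence $A_H(\U_V)=0$. The two lemmas give $P(A_H(M))=P(R_H(M))P(A_H(\U))$, and the case $M=M(X)$ shows that $P(A_H(\U))=\Pi_H$.

Return to an arbitrary $\Gamma$, and let $H$ be a vertex of $V$. The module $R_H(\U_V)$ is a summand of $R_H\otimes\beta_H(V)$, so it is projective. By Lemma~\ref{mult} for $M=\U_V$ and by \ref{brauer}(iii), it is $\beta_H(V)$ placed in degree $0$. This proves (b).

The equations in (c) come from decomposing $X_N$ and using \eqref{Rtensor}. At $t=0$ the matrix $(m_{N,V})$ is the identity, so it is invertible over $\Z[[t]]$.
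\end{proof}

Comparing Poincar\'e polynomials, we get the following identifications. If $\Gamma$ is a $p$-group, then $\U_{k\Gamma}=\cores_{K/F}\U(X_K)$. If $p\nmid|\Gamma|$, then $\U_V=\U\otimes\underline V$, so for generically quasi-split $Y$
\begin{equation}\label{coprime}
M(Y)\simeq\bigoplus_i\U\otimes\underline{R_1^i(Y)}(i).
\end{equation}
Finally, if $\Pi_1=1$, then $X_K$ has a zero-cycle of degree prime to $p$. In this case $\underline{k\Gamma}$ is a summand of $X_{k\Gamma}$, and $\U_V=\underline V$ for all projective $V$.

If $|S|=p$, we write $N^\circ$ for a graded complement of a maximal free $kS$-submodule of a graded module $N$. For $p=2$ we have $N^\circ\simeq\HH(N)$. Let $\St$ be the two-dimensional simple module of the symmetric group $\Sy_3$ for $p\ne3$.

\begin{cor}\label{reduction}
Assume that $|\Gamma|=p$, or that $p=2$ and $\Gamma=\Sy_3$. For every generically quasi-split $Y$,
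\begin{equation}\label{nonfree}
P(R_S(Y))\cdot P(\U)=\Pi_1\cdot P(R_1(Y)^\circ).
\end{equation}
Consequently, $P(\U)=\Pi_S\cdot\theta(G)$, where $\theta(G)=\Pi_1P(R_1^\circ)/P(A_S(X))$.
\end{cor}

\begin{proof}
In both cases $W_S=1$, so every indecomposable $V\ne k$ is projective. Moreover, the maximal projective summand of a $k\Gamma$-module restricts to a maximal free $kS$-submodule. Indeed, for $\Sy_3$ every module is the sum of copies of $\St$, which is projective, and of a module over the quotient group of order $2$. By Theorem~\ref{general} the summands $\U_V(i)$ with $V\ne k$ therefore contribute $\Pi_1(P(R_1(Y))-P(R_1(Y)^\circ))$ to $P(Y)=\Pi_1P(R_1(Y))$. The twists of $\U$ contribute the rest. This gives \eqref{nonfree}; now take $Y=X$.
\end{proof}

Note that $\theta(G)$ depends only on the group $G_{K^S}$.

\section{Galois action on rational cycles}\label{secgal}

In this section $G$ is absolutely simple, and we write $A=A(X)$, $R=R_1$, $C=C_1$. By \eqref{charseq} the roots lie in $R$, and $C$ is a Hopf quotient of $A/(\text{roots})$, the Chow ring of the split adjoint group. We recall this ring from \cite{Kac85}, with subscripts indicating degrees.
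\begin{itemize}
\item In type $\A$ it is generated by one element of degree $1$.
\item In type $\D_n$ it is $k$ for odd $p$. In type $\D_4$ with $p=2$ it is $k[v_1,v_1',v_3]/(v_1^4,v_1'^4,v_3^2)$.
\item In type $\E_6$ it is $k[v_3]/(v_3^2)$ for $p=2$, it is $k[v_1,v_4]/(v_1^9,v_4^3)$ for $p=3$, and it is $k$ otherwise.
\end{itemize}

We first compute $\theta(G)$ when $p=2$ and $\Gamma=\{1,\sigma\}$. For a graded $k\Gamma$-module $N$ put $\delta(N)=P(\HH(N))/P(N)$. This ratio does not change if $N$ is replaced by a direct sum of shifted copies of $N$. Since $P(A)=\Pi_1P(R)$, we have
\begin{equation}\label{delta}
\theta(G)=\frac{\Pi_1\cdot P(\HH(R))}{P_2(X)}=\frac{\delta(R)}{\delta(A)}.
\end{equation}

\medskip
{\bf Exceptional types.}

The following statement agrees with \cite[\S8]{GZ22} and \cite[\S3]{GHZ26}, where an embedding into $\E_7$ is used. Here is a direct proof.

\begin{prop}\label{e6}
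In type ${}^2\E_6$ one has $\theta(G)=1$.
\end{prop}

\begin{proof}
If $C=k$, then $R=A$. Otherwise $A=R\oplus Ru$ for any $u\in A^3\setminus R^3$. By \eqref{delta} it suffices to find a $\sigma$-invariant such $u$.

Let $B=k[\omega_1,\ldots,\omega_6]$ be the polynomial ring on the fundamental weights, numbered as in Bourbaki. The roots span $A^1$, so the image of $B^3$ has codimension one in $A^3$ and equals $R^3$. We have $\dim B^3=56$ and $\dim A^3=50$. Thus the kernel of $B^3\to R^3$ has dimension $7$. Put
$$f_2=\sum_i\omega_i^2+\sum_{\{i,j\}}\omega_i\omega_j,\qquad
f_3=\sum_{\{i,j\}}\omega_i\omega_j(\omega_i+\omega_j),$$
where $\{i,j\}$ runs over the edges of the Dynkin diagram. The element $f_2$ is the reduction of the Weyl-invariant quadratic form, so it vanishes in $A$. So does its image $f_3$ under the first Steenrod operation; the ring $A$ depends only on the root system, so we may argue over $\mathbb C$.

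In $\HH(B)=k[\omega_2,\omega_4,\omega_1\omega_6,\omega_3\omega_5]$ the classes of $f_2$ and $f_3$ are $\omega_2^2+\omega_2\omega_4+\omega_4^2$ and $\omega_2\omega_4(\omega_2+\omega_4)$. They are coprime. By \eqref{les}, the space $\HH(B/f_2B)^3$ has dimension $8-2=6$, and the class of $f_3$ in it is non-zero. So $kf_3$ is a non-zero direct summand of $(B/f_2B)^3$. The quotient is $R^3$ by the dimension count, whence $\dim\HH(R^3)=5$. On the other hand, $\dim\HH(A^3)=6$ by \eqref{solE}. Thus some invariant element of $A^3$ lies outside $R$.
\end{proof}

\medskip
{\bf Unitary groups.}

A group of type ${}^2\A_{n-1}$ is given by a central simple $K$-algebra $\cB$ of degree $n$ with a unitary involution \cite[\S26]{KMRT}. Let $q$ be the largest power of $2$ dividing $\ind\cB$. Then $C=k[v]/(v^q)$ and $\Pi_1=[q]$; see \cite[\S7]{PSZ08}.

\begin{prop}\label{unitary}
In type ${}^2\A_{n-1}$ one has $\theta(G)=\theta_{q-1}$ if $q>1$ and $n/q$ is odd, and $\theta(G)=\theta_q$ otherwise.
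\end{prop}

\begin{proof}
If $q=1$, then $R=A$. Let $q\ge2$ and $n=2m$. The ring $A$ is the quotient of $k[x_1,\ldots,x_n]$ by the elementary symmetric polynomials, and $\sigma x_i=x_{n+1-i}$. All $x_i$ have image $v$ in $C$.

We first replace $R$ by a ring with a simpler presentation. Put $O=k[s]/(s^q)$ with $\deg s=1$, and $\widetilde A=O\otimes A$. By Proposition~\ref{hopf} the substitution $x_i\mapsto x_i+s$ is an $O$-automorphism of $\widetilde A$ fixing $R$ pointwise. We equip $\widetilde A$ with the $O$-linear involution
$$\tau(x_i)=x_{n+1-i}+s,$$
which agrees with $\sigma$ on $R$. The ring $\widetilde A$ is free over $R$, and $\widetilde A/R^+\widetilde A=k[v,s]/(v^q,s^q)$. So the monomials $x_1^i\,\tau(x_1)^j$ with $0\le i,j<q$ form an $R$-basis. It is permuted by $\tau$, and therefore
\begin{equation}\label{tilde}
P(\HH(\widetilde A))=P(\HH(R))\cdot\frac{1-t^{2q}}{1-t^2}.
\end{equation}

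Next we choose equations for $\widetilde A$ adapted to $\tau$. The ring $B=O[x_1,\ldots,x_n]$ is a polynomial ring over $O$ in $x_i$ and $x_i'=\tau x_i$, where $i\le m$. Hence $\HH(B)=O[z_1,\ldots,z_m]$ with $z_i=x_ix_i'$. The substitution $\psi\colon x_i'\mapsto x_i$ kills the image of $1+\tau$ and embeds $\HH(B)$ in $O[x_1,\ldots,x_m]$.

Extend $\tau$ to $B[T]$ by $\tau T=T+s$, and put $Q=T(T+s)$. There are unique $u_i\in B^{2i}$ and $b_i\in B^{2i-1}$ such that
\begin{equation}\label{equations}
T^n+\prod_{i=1}^n(T+x_i)=\sum_{i=1}^m(u_i+b_iT)\,Q^{m-i}.
\end{equation}
They generate the kernel of $B\to\widetilde A$. As $B$ is Cohen--Macaulay of dimension $n$, they form a regular sequence in any order. The left side of \eqref{equations} is $\tau$-invariant, because $q\mid n$. Thus
$$\tau b_i=b_i,\qquad\tau u_i=u_i+sb_i.$$

We compute the classes of the $b_i$ in $\HH(B)$. The map $\psi$ sends the product in \eqref{equations} to $\prod_{i\le m}(Q+x_i^2+sx_i)$, a polynomial in $Q$. Repeated squaring of $T^2=Q+sT$ gives $T^q=g(Q)+s^{q-1}T$ with $g(Q)\equiv Q^{q/2}\bmod s$. Since $s^q=0$, we obtain
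$$T^n=g(Q)^{n/q}+\tfrac nq\,s^{q-1}\,T\,Q^{m-q/2}.$$
So the class of $b_{q/2}$ is $\frac nqs^{q-1}$, and the classes of all other $b_i$ are zero.

Apply \eqref{les} first to $b_{q/2}$ and then to the other $b_i$. At each step the outer terms are free $k[z_1,\ldots,z_m]$-modules of finite rank. At the first step the factor $P(O)=[q]$ is replaced by
$$
\nu=\begin{cases}[q]\,(1+t^{q-1})&\text{if $n/q$ is even},\\
[q-1]\,(1+t^q)&\text{if $n/q$ is odd}.\end{cases}
$$
In the second case we used that multiplication by $s^{q-1}$ on $O$ has cokernel $k[s]/(s^{q-1})$ and kernel $sO$. Each further $b_i$ multiplies the Poincar\'e series by $1+t^{2i-1}$. Put $B'=B/(b_1,\ldots,b_m)$. We have shown that $\HH(B')$ is a Cohen--Macaulay graded ring of dimension $m$, with
$$P(\HH(B'))=\frac{\nu}{1+t^{q-1}}\prod_{i=1}^m\frac{1+t^{2i-1}}{1-t^2}.$$

The $u_i$ are invariant in $B'$, and $B'/(u_1,\ldots,u_m)=\widetilde A$ is finite-dimensional. So $B'$ is a finite module over $k[u_1,\ldots,u_m]$, and so is its subquotient $\HH(B')$. Hence the $u_i$ form a homogeneous system of parameters of $\HH(B')$, and therefore a regular sequence in it. Using \eqref{les} another $m$ times, and then \eqref{solA}, we get
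$$P(\HH(\widetilde A))=P(\HH(B'))\prod_{i=1}^m(1-t^{2i})=\frac{\nu}{1+t^{q-1}}\,P_2(X).$$
Together with \eqref{delta} and \eqref{tilde} this gives
$$\theta(G)=\frac{(1+t)\,\nu}{(1+t^q)(1+t^{q-1})},$$
which is $\theta_q$ for even $n/q$ and $\theta_{q-1}$ for odd $n/q$.
\end{proof}

\medskip
{\bf Orthogonal groups.}

A group of type ${}^2\D_n$ is given by a central simple $F$-algebra $\cB$ of degree $2n$ with a quadratic pair of discriminant $K$ \cite[\S26]{KMRT}. In characteristic different from $2$ this is just an orthogonal involution. Over $K'=K(\SB(\cB))$ the pair is adjoint to a quadratic form $\varphi$ of trivial discriminant. Let $\Gr$ be a component of its maximal orthogonal Grassmannian.

We use the following facts from \cite{Vi05}; see \cite[\S\S85--88]{EKM} for arbitrary characteristic. The ring $A(\Gr)$ has the basis $e_I=\prod_{i\in I}e_i$, where $I\subset\{1,\ldots,n-1\}$ and $\deg e_i=i$. One has $e_i^2=e_{2i}$, with $e_i=0$ for $i\ge n$. The integral Chern classes of the tautological bundle are $\pm2e_i$. Let $J$ be the set of those $i\in\{1,\ldots,n-1\}$ for which $e_i$ is $K'$-rational. Then the $K'$-rational subring has the basis $e_I$ with $I\subset J$. Put
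\begin{equation}\label{aorth}
a=\min(J\cup\{n\})=\min_i\{n,\ (2i-1)2^{j_i(\varphi)}\}.
\end{equation}
Here $(j_i(\varphi))$ is the $J$-invariant of $\varphi$: the number $j_i(\varphi)$ is the least $j\ge0$ such that $e_{2i-1}^{2^j}$ is rational.

\begin{prop}\label{orthogonal}
In type ${}^2\D_n$ one has $\theta(G)=\theta_a$, with $a$ as in \eqref{aorth}.
\end{prop}

\begin{proof}
The variety $X_{K'}$ is the variety of complete flags in the tautological bundle on $\Gr$. Let $x_1,\ldots,x_n$ be the Chern roots, and put $y=x_n$. Since the Chern classes are even, $A=A_0\otimes A(\Gr)$, where $A_0$ is the quotient of $k[x_1,\ldots,x_n]$ by the elementary symmetric polynomials. The ring $A_0$ is free over its subring $k[y]/(y^n)$. The $K'$-rational subring of $A$ is
$$R'=\bigoplus_{I\subset J}A_0\,e_I.$$

On the integral Chow ring, which is torsion-free, $\sigma$ fixes $x_1,\ldots,x_{n-1}$ and changes the sign of $y$. For the total Chern class $c=\prod(1+x_i)$ we get $(\sigma c-c)/2=-cy/(1+y)$. So modulo $2$ the action on $A_0$ is trivial, and
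\begin{equation}\label{sigmae}
\sigma e_i=e_i+y^i.
\end{equation}
This action is also computed in \cite{AG24}.

We claim that $\delta(R)=\delta(R')$. The comparison of $K$ with $K'$ follows the idea of \cite{Zh}. The variety $X_K$ carries the bundle of isotropic ideals of reduced dimension one. Its projectivization is $X_K\times\SB(\cB_K)$, as $\cB\simeq\cB^{\rm op}$. Geometrically, the tautological class restricts to $x_1$ on the generic fibre $X_{K'}$. The projective bundle theorem and the surjectivity of this restriction give $R'=R[x_1]$. Since $x_1+y$ is a root, $R'=R[y]$.

The element $\bar y\in C$ is primitive, so the least $q\ge1$ with $\bar y^q=0$ is a power of $2$. Then $\rho(y^q)=1\otimes y^q$. By Proposition~\ref{hopf}(b) we have $y^q\in R$, and $1,y,\ldots,y^{q-1}$ are independent over $R$. Thus $R'=\bigoplus_{i<q}Ry^i$. As $y$ is invariant, the claim follows.

We now show that
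\begin{equation}\label{deltaR}
\delta(R')=\frac{[a]\,(1+t^n)}{[n]\,(1+t^a)}.
\end{equation}
If $J$ is empty, both sides are $1$. Otherwise $a\in J$, and by \eqref{sigmae} the elements $e_i'=e_i+y^{i-a}e_a$ with $i\in J\setminus\{a\}$ are invariant. The products $e'_I$ and $e'_Ie_a$, where $I\subset J\setminus\{a\}$, agree with the old basis modulo $A_0^+$. So they form an $A_0$-basis of $R'$. Hence $R'$ is a sum of shifted copies of
$$N=k[y]/(y^n)\ \oplus\ k[y]/(y^n)\cdot e_a.$$
The map $1+\sigma$ kills the first summand and sends $e_a$ to $y^a$. Therefore $P(\HH(N))=[a](1+t^n)$, while $P(N)=[n](1+t^a)$. This proves \eqref{deltaR}.

The same computation with $J=\{1,\ldots,n-1\}$ shows that $\delta(A)$ is the right side of \eqref{deltaR} for $a=1$. By \eqref{delta}, $\theta(G)=[a](1+t)/(1+t^a)=\theta_a$.
\end{proof}

\medskip
{\bf Automorphisms of order prime to $p$.}

Now $p$ and $\Gamma$ are arbitrary again, and $G$ is still absolutely simple.

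\begin{prop}\label{character}
Let $\gamma\in\Gamma$ have prime order $l\ne p$, and let $Y$ be generically quasi-split. The graded Brauer character of $\gamma$ on $R_1(Y)$ is $P_l(Y)/\chi_l$, where $\chi_l$ is as follows.

{\rm(a)} $\chi_2=\Pi_1(-t)$.

{\rm(b)} If $l=3$ and $p\ne2$, then $\chi_3=1$. If $l=3$ and $p=2$, then $\Pi_1=[q]^2(1+t^3)^j$ with $q\in\{1,2,4\}$ and $j\in\{0,1\}$, and
$$\chi_3=\frac{1+t^q+t^{2q}}{1+t+t^2}\,(1+t^3)^j.$$
\end{prop}

\begin{proof}
We may assume $\Gamma=\langle\gamma\rangle$. By \eqref{coprime} we have $A(Y)\simeq A(\U)\otimes R_1(Y)$. A stable complement of $R^+A$ gives $A\simeq C\otimes R$, so $A(\U)$ and $C$ have the same character. The character of $A(Y)$ is $P_l(Y)$. It remains to show that the character of $C$ is $\chi_l$, and we may assume $C\ne k$.

(a) The type is $\A$, or $\E_6$ with $p=3$. The element $\gamma$ acts as $-1$ on the weights modulo the roots, hence on $C^1$. If $C^1$ generates $C$, we are done. Otherwise the type is $\E_6$, and $C$ has a basis $v_1^iv_4^j$ with $i$ in some initial interval and $j<3$. We may choose $v_4$ to be an eigenvector. If $\gamma v_4=-v_4$, then $1-t^4+t^8=\Phi_{24}$ divides the character of $C$, and hence $P_2(X)$. This contradicts \eqref{solE}. So $\gamma$ acts on $C^i$ as $(-1)^i$.

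(b) The type is $\D_4$ and $p=2$. The module $C^1$ is zero or simple of dimension two. The maps $x\mapsto x^{2^s}$ on $C^1$ are linear and equivariant, hence zero or injective. So both generators of degree one in \eqref{borel} have the same nilpotency order $q$, where $q=1$ if $C^1=0$. For $q>1$ the subalgebra they generate is the quotient of $\Sym(C^1)$ by a regular sequence spanning a copy of $C^1$ in degree $q$. In all cases its character is $(1+t^q+t^{2q})/(1+t+t^2)$. The algebra $C$ is free over it, and $C/C^1C$ is $k$ or $k[v_3]/(v_3^2)$, with trivial action.
\end{proof}

\section{Complete decompositions for absolutely simple groups}

Table~\ref{taba} collects the values of $a$. In type ${}^6\D_4$ the form $\varphi$ is the one attached to the group $G_{K^S}$ of type ${}^2\D_4$, and $n=4$.

\begingroup
\renewcommand{\arraystretch}{1.3}
\begin{longtable}{l|l}
\caption{The integer $a$}\label{taba}\\
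Type and prime & $a$\\ \hline
${}^2\A_{n-1}$, $p=2$ & $q-1$ if $q>1$ and $n/q$ is odd, and $q$ otherwise,\\
 & where $q$ is the $2$-primary part of $\ind\cB$\\
${}^2\D_n$, ${}^6\D_4$, $p=2$ & $\min_i\{n,\ (2i-1)2^{j_i(\varphi)}\}$\\
all other cases & $1$
\end{longtable}
\endgroup

In Table~\ref{tabdec} we write $P_l=P_l(Y)$ and take $\chi_l$ from Proposition~\ref{character}. The coefficient of $t^i$ in the last column is the multiplicity of the $i$-th Tate twist. We denote by $V_2$ and $V_3$ the transitive permutation modules of $\Sy_3$ of dimensions $2$ and $3$.

\begingroup
\renewcommand{\arraystretch}{1.45}
\begin{longtable}{l|l|l}
\caption{The complete decomposition of $M(Y)$}\label{tabdec}\\
$\Gamma$ and $p$ & Summand & Multiplicities\\ \hline
$\Z/p$ & $\U$ & $P_p/\Pi_S$\\
 & $\U_{k\Gamma}=\cores_{K/F}\U(X_K)$ & $(P_1-\theta_aP_p)/(p\,\Pi_1)$\\ \hline
$\Z/l$, $l\ne p$ & $\U$ & $\frac1l\bigl(P_1/\Pi_1+(l-1)P_l/\chi_l\bigr)$\\
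 & $\U\otimes\underline V$, each simple $V\ne k$ & $\frac1l\bigl(P_1/\Pi_1-P_l/\chi_l\bigr)$\\ \hline
$\Sy_3$, $p=2$ & $\U$ & $P_2/\Pi_S$\\
 & $\U_{\St}$ & $\mu=\frac13\bigl(P_1/\Pi_1-P_3/\chi_3\bigr)$\\
 & $\U_{V_2}$ & $(P_1-\theta_aP_2)/(2\,\Pi_1)-\mu$\\ \hline
$\Sy_3$, $p=3$ & $\U$ & $P_3/\Pi_S$\\
 & $\underline{V_3}$ & $(P_1+3P_2-4P_3)/6$\\
 & $\underline{V_3\otimes\sgn}$ & $(P_1-3P_2+2P_3)/6$\\ \hline
$\Sy_3$, $p\ge5$ & $\U=\underline k$ & $(P_1+3P_2+2P_3)/6$\\
 & $\underline{\sgn}$ & $(P_1-3P_2+2P_3)/6$\\
 & $\underline{\St}$ & $(P_1-P_3)/3$
\end{longtable}
\endgroup

\begin{thm}\label{main}
Let $G$ be an absolutely simple group of outer type over an arbitrary field, let $p$ be any prime, and let $Y$ be a generically quasi-split twisted flag $G$-variety. The complete decomposition of the Chow motive of $Y$ modulo $p$ is given by Table~\ref{tabdec}. The upper motive has Poincar\'e polynomial
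$$P(\U)=\frac{t^a-1}{t^a+1}\cdot\frac{t+1}{t-1}\cdot\prod_{i=1}^r\frac{t^{d_ip^{j_i}}-1}{t^{d_i}-1},$$
where $a$ is given by Table~\ref{taba} and $(j_1,\ldots,j_r)$ is the normed $J$-invariant of $G_{K^S}$ (the classical one if $S=1$). Every other summand in the table is a motive $\U_V$ with $P(\U_V)=\dim V\cdot\Pi_1$.
\end{thm}

\begin{proof}
We apply Theorem~\ref{general}. It gives $P(R_1(Y))=P_1/\Pi_1$, and also $P(R_S(Y))=P_p/\Pi_S$ if $S\ne1$. All modules $V\ne k$ in the table are projective, which gives the last assertion.

Suppose that $p\nmid|\Gamma|$. Then $P(\U)=\Pi_1$, and the multiplicities follow from \eqref{coprime} and Proposition~\ref{character} by character theory. For $\Gamma=\Sy_3$ we have $\Pi_1=1$ in this case.

Suppose that $|\Gamma|=p$, or that $\Gamma=\Sy_3$ and $p=2$. For $p=2$ we have $\theta(G)=\theta_a$ by Propositions~\ref{e6}, \ref{unitary} and~\ref{orthogonal}. For $p=3$ the type is ${}^3\D_4$, so $R_1=A(X)$ and $\theta(G)=1$. Corollary~\ref{reduction} now gives the formula for $P(\U)$. By \eqref{nonfree} we have $P(R_1(Y)^\circ)=\theta_aP_p/\Pi_1$, so the free $kS$-summands of $R_1(Y)$ are counted by $(P_1-\theta_aP_p)/(p\,\Pi_1)$. This settles the case $|\Gamma|=p$.

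For $\Gamma=\Sy_3$ and $p=2$ the indecomposable projective modules are $\St$ and $V_2$, and both are free of rank one over $kS$. The multiplicity of $\St$ in a module $N$ is $\frac13(\dim N-\chi)$, where $\chi$ is the Brauer character of a $3$-cycle. Proposition~\ref{character} gives the value $\mu$, and the remaining free $kS$-summands come from $V_2$.

Finally, let $\Gamma=\Sy_3$ and $p=3$. Then $\Pi_1=1$ and $R_1(Y)=A(Y)$. The subgroup of the Weyl group fixed by $S$ is generated by $s_2$ and $s_1s_3s_4$ \cite[\S13.1]{Car}, so it is fixed by $\Gamma$. Hence $W_S$ acts trivially on $A_S(Y)$, and $V=k$ is the only module with vertex $S$ that contributes. Counting the orbits of Schubert classes, we get
$$A(Y)\simeq P_3\cdot k\ \oplus\ (P_2-P_3)\cdot V_3\ \oplus\ \tfrac16(P_1-3P_2+2P_3)\cdot k\Gamma.$$
Since $k\Gamma=V_3\oplus(V_3\otimes\sgn)$, this gives the multiplicities. Comparing Poincar\'e polynomials yields $P(\U)=\Pi_S$.
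\end{proof}

\begin{example}
For a generic quadratic form of dimension $2n$ one has $a=n$ and $\Pi_\Gamma=\prod_{i=2}^n(1+t^i)$. So $P(\U)=[n]\prod_{i=1}^{n-1}(1+t^i)$. This is the Poincar\'e polynomial of the Grassmannian of isotropic $(n-1)$-planes, in agreement with the indecomposability theorem of \cite{Ka12a}.
\end{example}

The last two examples show that absolute simplicity cannot be dropped from Theorem~\ref{main}, even if $[K:F]=p$.

\begin{example}[$p$ odd]\label{exodd}
Let $K=\mathbb C(u_1,\ldots,u_p,z,z')$. Let $\Gamma=\langle\gamma\rangle$ permute the $u_i$ cyclically and fix $z,z'$, and put $F=K^\Gamma$. For $(c,c')=(1,1)$ or $(2,0)$ consider the symbol algebras of degree $p$
$$\cB=\bigl((\gamma-1)^cu_1,\,z\bigr),\qquad\cB'=\bigl((\gamma-1)^{c'}u_1,\,z'\bigr),$$
where $\Z\Gamma$ acts on $K^\times$. Put $G=R_{K/F}(\PGL_1(\cB)\times\PGL_1(\cB'))$. The variety $Y=R_{K/F}(\SB(\cB)\times\SB(\cB'))$ is generically quasi-split. The ring $A(Y)$ is the symmetric algebra of $A^1(Y)=k\Gamma\oplus k\Gamma$ modulo the $p$-th powers of linear forms.

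A class in $A^1(Y)$ is $K$-rational exactly when the corresponding combination of conjugates of $\cB$ and $\cB'$ vanishes in the Brauer group. The symbols $(u_i,z)$ and $(u_i,z')$ are linearly independent there. So
$$N=R_1^1(Y)=\Ann(\gamma-1)^c\oplus\Ann(\gamma-1)^{c'}$$
has dimension two. It is a trivial module in the first case and a Jordan block in the second.

The algebra $C_1$ is a Hopf quotient of $\Ch(\PGL_p)^{\otimes2p}$, so $\Pi_1$ is a power of $[p]$. From $[p]^{2p}=\Pi_1P(R_1(Y))$ we get $\Pi_1=[p]^{2p-2}$, and $R_1(Y)$ is the subalgebra generated by $N$. Its only component of dimension at least $p$ is $\Sym^{p-1}N$. This module is trivial in the first case and free in the second.

The polynomial $P(R_\Gamma(Y))$ divides $P(A_\Gamma(Y))=\Phi_{p^2}^2$. It also divides the right side of \eqref{nonfree}, which is prime to $\Phi_{p^2}$ because $p(p-1)>2p-2$. Hence $P(R_\Gamma(Y))=1$. Thus both groups have $\Pi_1=[p]^{2p-2}$ and $\Pi_\Gamma=\Phi_{p^2}^2$, but
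$$P(\U)=[p]^{2p}\qquad\text{and}\qquad P(\U)=[p]^{2p-2}\bigl([p]^2-p\,t^{p-1}\bigr),$$
respectively. The second polynomial has a real root between $-1$ and $0$, so it is not a product of cyclotomic polynomials.
\end{example}

\begin{example}[$p=2$]\label{extwo}
Consider the quasi-split group of type ${}^2\D_3\times{}^2\D_3\times{}^2\D_3$, split by one quadratic extension, whose character lattice is generated by the weights of the three vector representations and by the sum of three half-spin weights, one from each factor. Let $G$ be its twist by a generic torsor. Over $K$ this is a generic torsor of a split group, so $R_1$ is the subring generated by the character lattice \cite[Theorem~6.4]{KM06}.

We use the notation of Proposition~\ref{orthogonal} with $n=3$, and mark the three factors by upper indices. Then $R_1=A_0^{\otimes3}[e]$ with $e=e_1^{(1)}+e_1^{(2)}+e_1^{(3)}$. We have $e^4=0$ and $\sigma e=e+w$, where $w=y^{(1)}+y^{(2)}+y^{(3)}$. The elements $1$, $e$, $e\,\sigma(e)$, $e^2\sigma(e)$ form a basis of $R_1$ over $A_0^{\otimes3}$. So $R_1$ is a sum of shifted copies of $N\oplus Ne$, where $N=(k[y]/(y^3))^{\otimes3}$.

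One has $P(N/wN)=1+2t+3t^2+t^3$, and by duality $P(\Ann_Nw)=t^3+3t^4+2t^5+t^6$. Hence
$$P(\HH(N\oplus Ne))=(1+t)\,g,\qquad g=1+t+2t^2-t^3+2t^4+t^5+t^6.$$
The polynomial $g$ has degree $6$ and $g(1)=7$, but $g\ne\Phi_7$. So it has a non-cyclotomic irreducible factor. Since $P(A_\Gamma(X))$ is a product of cyclotomic polynomials, Corollary~\ref{reduction} shows that this factor divides $P(\U)$.
\end{example}

\end{document}
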